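# Dimension-free isotonic regression for vector-valued trends under general cone orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study least squares estimation of a trend that takes values in a Hilbert space and increases in the order defined by a closed convex cone. For a real-valued trend, the risk is known to be at most of order $(\sigma^2V/n)^{2/3}+\sigma^2\log(en)/n$. We prove the same bound for every cone whose maximal angle is less than $\pi$. Here $\sigma^2$ is the total error variance, $V$ is the norm of the total increment, and the constant depends only on the angle. Two types of errors are treated. The first consists of arrays dominated by a Gaussian sequence, for which the bound holds for all such cones. The second consists of time series with only two moments. For these, and for acute cones, the bound holds under stationarity, while the optimal rate without stationarity is $n^{-1/2}$. Lower bounds show that the angle condition is necessary. They also show that, under white noise, least squares is minimax up to universal constants for every self-dual cone in every dimension, including the cone of the Loewner order.

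## 1 Introduction

Monotonicity is one of the oldest shape constraints in statistics. Its uses range from dose-response studies (Robertson, Wright and Dykstra, 1988) to climate trends (Wu, Woodroofe and Mentz, 2001; Zhao and Woodroofe, 2012). For an increasing real sequence $\theta^*$ observed with independent errors of variance $\sigma^2$, the least squares estimator satisfies

$$
\frac1n\mathbb E\sum_{i=1}^n|\hat\theta_i-\theta_i^*|^2\le C\left\{\Big(\frac{\sigma^2V}{n}\Big)^{2/3}+\frac{\sigma^2\log(en)}{n}\right\},\qquad V=|\theta_n^*-\theta_1^*|; \tag{1.1}
$$

see Meyer and Woodroofe (2000) and Zhang (2002). The theory has since grown to include oracle inequalities (Chatterjee, Guntuboyina and Sen, 2015; Bellec, 2018), several covariates (Han et al., 2019; Deng and Zhang, 2020), heteroscedasticity (Baraud, 2026) and instance-specific rates (Shang, 2026). In these isotonic results the response is a real number.

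Many ordered quantities are vectors or matrices. Sasabuchi, Inutsuka and Kudô (1983) introduced isotonic regression for correlated vector responses. Calvin and Dykstra (1991) estimated matrices that increase in the Loewner order, as the expected mean squares of a multivariate variance components model do. In both cases the increments must lie in a convex cone. Our aim is to decide for which cones (1.1) remains true with a constant free of the dimension. We have not seen this stated as a formal conjecture, but we know of no published answer, even for the Loewner order.

Existing arguments do not answer the question. The min-max formula behind the scalar theory needs maxima and minima, which a general cone order lacks. The standard orthant is an exception, because the problem then splits into coordinates. For other cones in $\mathbb R^D$, one can bound the variation of each coordinate and use total variation methods (Mammen and van de Geer, 1997). Under white noise this gives (1.1) only with its leading term multiplied by $D^{1/3}$. Approximation by step functions gives at best $n^{-1/2}$ uniformly in $D$; see Remark 4.2. Table 1 summarizes the comparison.

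**Table 1.** Earlier results and those proved here.

| This paper | Earlier results | Literature |
|---|---|---|
| Bound (1.1) for any cone with maximal angle below $\pi$ | Real responses, hence the standard orthant | Meyer and Woodroofe (2000); Zhang (2002) |
| No dimension factor | Factor $D^{1/3}$ through coordinatewise variation | Consequence of Mammen and van de Geer (1997) |
| Sharp oracle inequality for vector responses | Oracle inequalities for real responses | Chatterjee et al. (2015); Bellec (2018) |
| Entropy $\asymp D/\epsilon$ for every self-dual cone | Entropy $\asymp 1/\epsilon$ for $D=1$ | Birman and Solomjak (1967) |

The proof rests on two observations. First, Mehler's operator preserves a cone at negative as well as positive correlations. This limits how strongly a cone-valued vector with small mean can correlate with a Gaussian vector. Second, conditional expectations preserve monotonicity. We can therefore superpose the fitted values from many blocks into a single increasing sequence, in which the increments of the true trend telescope. This replaces the length of the trend, which can be arbitrarily large, by the distance $V$ between its endpoints.

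Section 2 fixes notation and Section 3 defines the estimator. Section 4 treats Gaussian-dominated errors, and Section 5 treats time series with two moments. Section 6 gives lower bounds and the entropy estimate. Section 7 lists what remains open. All proofs are in the supplement.

## 2 Notation

Let $H$ be a real separable Hilbert space with inner product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$. The same symbols are used on $H^n$, so that $|f|^2=\sum_i|f_i|^2$. For a random vector $X$, put $\|X\|=(\mathbb E|X|^2)^{1/2}$. We write $[n]=\{1,\dots,n\}$, and $f_J$ for the restriction of $f$ to an interval $J\subset[n]$. The projection onto a closed convex set $A$ is $\Pi_A$. The unit ball of $\mathbb R^D$ is $B$, and $\mathbf b_1,\mathbf b_2,\dots$ is the standard basis. The letters $c$ and $C$ denote positive universal constants that may change between lines, and $\asymp$ means equality up to such constants.

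## 3 Isotonic estimator under a cone order

Let $K\ne\{0\}$ be a closed convex cone in $H$, and write $x\preceq y$ if $y-x\in K$. We observe

$$
y_i=\theta_i^*+e_i,\qquad i=1,\dots,n,
$$

where $\theta^*\in H^n$ is deterministic. The isotonic estimator is

$$
\hat\theta=\Pi_{\mathcal M_n}(y),\qquad \mathcal M_n=\{f\in H^n:f_1\preceq\dots\preceq f_n\}.
$$

The cone enters our bounds through one number. Let $\kappa\in[1,\infty]$ be the least constant such that

$$
|x-y|\le\kappa|x+y|\qquad\text{for all }x,y\in K,
$$

with $\kappa=\infty$ if there is none. If $\vartheta$ is the supremum of the angles between nonzero vectors of $K$, then $\kappa=\max\{1,\tan(\vartheta/2)\}$. Thus $\kappa<\infty$ exactly when $\vartheta<\pi$, that is, when $K$ is a normal cone. Also $\kappa=1$ exactly when $K$ is *acute*, meaning that $\langle x,y\rangle\ge0$ for all $x,y\in K$. Two classes of examples are as follows.

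(i) The cone is *self-dual* if $K=\{x:\langle x,y\rangle\ge0\text{ for all }y\in K\}$. Such cones are acute. They include the orthant, the second-order cone, and the positive semidefinite matrices with the Frobenius inner product.

(ii) The setting of Sasabuchi et al. (1983), with common covariance $\Lambda$, is the orthant with inner product $x^\top\Lambda^{-1}y$. Here $\kappa^2$ is at most the condition number of $\Lambda$.

For $\kappa<\infty$ we shall repeatedly use

$$
-u\preceq v\preceq u\quad\Longrightarrow\quad |v|\le\kappa|u|, \tag{3.1}
$$

$$
v_1,\dots,v_m\in K,\ \ \sum_jv_j\preceq u\quad\Longrightarrow\quad\sum_j|v_j|^2\le\kappa^2|u|^2. \tag{3.2}
$$

For (3.1), take $x=u+v$ and $y=u-v$ in the definition of $\kappa$. For (3.2), apply (3.1) to $\sum_j\pm v_j$, square, and average over the signs. We also use that conditional expectations of $K$-valued vectors lie in $K$, since $K$ is closed and convex.

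## 4 Risk bounds under Gaussian-dominated errors

### 4.1 Assumptions on the cone and the errors

**(A1)** *The cone satisfies $\kappa<\infty$.*

**(B1)** *There is a covariance operator $\Sigma$ with $\sigma^2=\operatorname{tr}\Sigma<\infty$ such that $\mathbb E\varphi(e)\le\mathbb E\varphi(g)$ for every continuous convex $\varphi:H^n\to[0,\infty)$, where $g_1,\dots,g_n$ are independent $N(0,\Sigma)$.*

**Remark 4.1.** Assumption (B1) allows dependence and nonstationarity. It holds for any centered Gaussian array with $\operatorname{Var}\langle a,e\rangle\le\sum_i\langle a_i,\Sigma a_i\rangle$ for all $a\in H^n$. Indeed, $g$ then has the law of $e$ plus an independent centered vector, and Jensen's inequality applies. In finite dimension, van Handel's (2025) form of Talagrand's comparison theorem gives (B1), with $C\Sigma$ in place of $\Sigma$, whenever $\log\mathbb E\exp\langle a,e\rangle\le\frac12\sum_i\langle a_i,\Sigma a_i\rangle$ for all $a$.

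### 4.2 Maximal inequality and oracle bound

The main probabilistic step is the following inequality.

**Proposition 4.1.** *Suppose (A1) holds. Let $\xi_1,\dots,\xi_m$ each have law $N(0,\Sigma)$, with $\operatorname{tr}\Sigma=\sigma^2$. Let $v_1,\dots,v_m\in K$ and $U$ be square-integrable random vectors with $\sum_jv_j\preceq U$. Then*

$$
\sum_{j=1}^m\mathbb E\langle\xi_j,v_j\rangle\le\sqrt2\,\kappa^{3/2}m^{1/4}\sigma\|U\|.
$$

The Cauchy–Schwarz inequality and (3.2) give only $m^{1/2}$. The smaller power makes the contributions of different time scales summable.

For $\theta\in\mathcal M_n$ and an interval $I=\{a,\dots,b\}$, put $V_I(\theta)=|\theta_b-\theta_a|$.

**Theorem 4.1.** *Suppose (A1) and (B1) hold, and put $s=\kappa\sigma$. For every $\theta^*\in H^n$, every $\theta\in\mathcal M_n$ and every partition $\mathcal I$ of $[n]$ into intervals,*

$$
\mathbb E|\hat\theta-\theta^*|^2\le|\theta-\theta^*|^2+C\sum_{I\in\mathcal I}\Big\{\big(s^2V_I(\theta)\big)^{2/3}|I|^{1/3}+s^2\log(e|I|)\Big\}. \tag{4.1}
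$$

*In particular, if $\theta^*\in\mathcal M_n$ and $V=|\theta_n^*-\theta_1^*|$, then*

$$
\frac1n\mathbb E|\hat\theta-\theta^*|^2\le C\left\{\Big(\frac{\kappa^2\sigma^2V}{n}\Big)^{2/3}+\frac{\kappa^2\sigma^2\log(en)}{n}\right\}. \tag{4.2}
$$

*If $\theta^*\in\mathcal M_n$ has $k$ constant pieces, the left side of (4.2) is at most $C\kappa^2\sigma^2(k/n)\log(en/k)$.*

**Remark 4.2.** Bound (4.2) does not follow from the bound for $k$ pieces. In the orthant of $\mathbb R^n$, let $\theta_i=Vn^{-1/2}(\mathbf b_1+\dots+\mathbf b_i)$. On an interval of length $L$, its sum of squares about its mean is $V^2(L^2-1)/(6n)$. Every sequence with $k\le n/2$ constant pieces therefore has mean squared distance at least $V^2/(8k)$ from $\theta$. Balancing this against $\sigma^2k/n$ gives only $n^{-1/2}$.

## 5 Time series errors with two moments

We now drop Gaussian domination and use the physical dependence measure of Wu (2005).

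**(B1′)** *The errors are centered and square integrable, with $e_i=G_i(\dots,\varepsilon_{i-1},\varepsilon_i)$ for measurable maps $G_i$ and i.i.d. $(\varepsilon_j)_{j\in\mathbb Z}$. Moreover,*

$$
\Theta=\sum_{l\ge0}\delta(l)<\infty,\qquad \delta(l)=\max_i\|e_i-e_i^{(l)}\|,
$$

*where $e_i^{(l)}$ is obtained from $e_i$ by replacing $\varepsilon_{i-l}$ with an independent copy.*

**Theorem 5.1.** *Suppose (A1) and (B1′) hold. Put $s=\Theta$ if $K$ is acute, and $s=\kappa\Theta\log(en)$ otherwise.*

*(i) If $(e_i)$ is strictly stationary, then (4.1) holds.*

*(ii) Without stationarity, (4.1) holds with $(s^2V_I(\theta))^{2/3}|I|^{1/3}$ replaced by $sV_I(\theta)|I|^{1/2}$.*

For acute cones, part (ii) gives the rate $\Theta V/\sqrt n$. The next section shows that no estimator can improve on it in general.

## 6 Optimality and metric entropy

For a given cone and a given error law, define the minimax risk

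$$
\mathcal R(V)=\inf_{\tilde\theta}\ \sup_{\theta^*\in\mathcal M_n,\ |\theta_n^*-\theta_1^*|\le V}\ \frac1n\mathbb E|\tilde\theta-\theta^*|^2 .
$$

**Theorem 6.1.** *Let $n\ge1$ and $\sigma,V>0$.*

*(i) Let $K\subset\mathbb R^D$ be self-dual, and let the errors be i.i.d. $N(0,\sigma^2I_D/D)$. Then*

$$
\mathcal R(V)\ge c\min\{(\sigma^2V/n)^{2/3},\sigma^2\}.
$$

*Moreover, $\mathbb E|\hat\theta-\theta^*|^2\ge c\sigma^2\log(en)$ when $\theta^*$ is constant.*

*(ii) For every cone $K$ and every finite $\kappa_0\in[1,\kappa]$, there are i.i.d. centered Gaussian errors with $\|e_i\|=\sigma$ for which*

$$
\mathcal R(V)\ge c\min\{(\kappa_0\sigma^2V/n)^{2/3},\sigma^2\}.
$$

*(iii) For the orthant of $\mathbb R^n$, there are independent centered Gaussian errors with $\|e_i\|=\sigma$ for which*

$$
\mathcal R(V)\ge c\min\{\sigma V/\sqrt n,\sigma^2\}.
$$

**Remark 6.1.** If $\kappa=\infty$, part (ii) gives the lower bound $c\sigma^2$ for every $n$. Hence (1.1) holds uniformly over i.i.d. Gaussian error laws if and only if the maximal angle of $K$ is less than $\pi$.

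In the setting of (i), Theorems 4.1 and 6.1 give

$$
\mathcal R(V)\asymp(\sigma^2V/n)^{2/3}\qquad\text{for }\ \sigma n^{-1/2}\log^{3/2}(en)\le V\le\sigma n,
$$

and $\hat\theta$ attains this rate. For Loewner-increasing $d\times d$ matrices with noise variance $\tau^2$ in each orthonormal direction, the rate is $(d^2\tau^2V/n)^{2/3}$.

**Corollary 6.1.** *Let $K\subset\mathbb R^D$ be self-dual, and let $\mathcal F$ be the class of $K$-increasing maps from $[0,1]$ into $B$. For $0<\epsilon\le1/180$, the $\epsilon$-covering number of $\mathcal F$ in $L^2([0,1];\mathbb R^D)$ satisfies $\log N(\epsilon,\mathcal F)\asymp D/\epsilon$.*

## 7 Discussion and future work

We have shown that the scalar isotonic risk bound extends, free of the dimension, exactly to the normal cones, and that it is sharp for every self-dual cone under white noise. Two questions are not settled here.

The first is the dependence on the angle as it approaches $\pi$. The upper bound replaces $\sigma^2$ by $\kappa^2\sigma^2$, while the lower bound replaces it by $\kappa\sigma^2$. The second is whether the extra logarithm in Theorem 5.1 is needed for cones that are not acute. Pointwise bounds and simultaneous confidence bands are a further direction, and would require a local substitute for the min-max formula.

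---

# Supplement

## A Proofs

Section A.1 proves the main results. The lemmas on ordered random vectors are in Section A.2, and those for the lower bounds are in Section A.3.

For $\theta\in\mathcal M_n$ and $x\in H^n$, let

$$
Z_\theta(x)=\sup_{f\in\mathcal M_n}\{2\langle x,f-\theta\rangle-|f-\theta|^2\}.
$$

This function is nonnegative, continuous and convex, and the supremum is attained at $f=\Pi_{\mathcal M_n}(\theta+x)$. As in Bellec (2018), the projection inequality $\langle y-\hat\theta,\theta-\hat\theta\rangle\le0$ gives

$$
|\hat\theta-\theta^*|^2-|\theta-\theta^*|^2\le Z_\theta(e)\le\sum_{I\in\mathcal I}Z_{\theta_I}(e_I). \tag{A.1}
$$

We say that a centered square-integrable array $e$ has the *block property with constant $s>0$* if the following holds. For each power of two $N\le n$ there is an $N\times N$ orthogonal projection matrix $P_N$, with $P_1=1$, such that for every interval $J\subset[n]$ of length $N$,

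$$
\|P_Ne_J\|\le s,\qquad \mathbb E\langle e_J-P_Ne_J,f\rangle\le s\sqrt N\,\|U\|. \tag{A.2}
$$

The second inequality is required for all square-integrable functions $f\in\mathcal M_N$ and $U\succeq f_N-f_1$ of $e_J$. The property implies $\|e_i\|\le s$, and it passes to subintervals.

### A.1 Proofs of main results

**Lemma A.1.** *Suppose $e$ has the block property with constant $s$. Let $\theta\in\mathcal M_n$ and $V=|\theta_n-\theta_1|$. Then*

$$
\mathbb EZ_\theta(e)\le C\{s^2\log(en)+sV\sqrt n\}.
$$

*If $e$ is strictly stationary, then*

$$
\mathbb EZ_\theta(e)\le C\{s^2\log(en)+(s^2V)^{2/3}n^{1/3}\}.
$$

*Proof.* Let $f=\Pi_{\mathcal M_n}(\theta+e)$ and $u=f-\theta$. Then $|u|\le|e|$ and

$$
\mathbb EZ_\theta(e)=2\mathbb E\langle e,u\rangle-\|u\|^2.
$$

**Step 1: a partition.** Put $d(i)=\min(i,n+1-i)$ for $i\in\mathbb Z$. Call a dyadic interval of integers $I$ *interior* if $d(i)>2|I|$ for all $i\in I$. Let $\mathcal W$ be the family of maximal interior dyadic intervals. Its members are disjoint and cover all but at most four points of $[n]$.

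For $I\in\mathcal W$ of length $N$, let $\tilde I$ be the union of $I$ and its translates by $\pm N$. The parent of $I$ is not interior and $d$ is 1-Lipschitz. Hence

$$
2N<d(i)<6N\ \text{ on }I,\qquad N<d(i)<7N\ \text{ on }\tilde I.
$$

It follows that $\tilde I\subset[n]$ and that $\mathcal W$ has at most 12 intervals of each length. A given point can lie in $\tilde I$ for at most three lengths, and for at most three intervals of each length. Writing $R_I^2=\sum_{i\in\tilde I}\|u_i\|^2$, we get

$$
\sum_{I\in\mathcal W}R_I^2\le9\|u\|^2. \tag{A.3}
$$

**Step 2: superposing blocks.** Fix $I\in\mathcal W$ of length $N$ and a power of two $k\le N$. If $e$ is not stationary, take $k=1$. We claim that

$$
\mathbb E\langle e_I,u_I\rangle\le5s\sqrt k\,R_I+2sV\sqrt{N/k}. \tag{A.4}
$$

Split $I$ into consecutive blocks $J_1,\dots,J_k$ of length $b=N/k$. Let $J_0$ and $J_{k+1}$ be the adjacent blocks of length $b$, which lie in $\tilde I$. Write $\bar f_l,\bar\theta_l,\bar u_l$ for means over $J_l$, and put $P=P_b$. By the first part of (A.2),

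$$
\sum_{l=1}^k\mathbb E\langle Pe_{J_l},u_{J_l}\rangle\le s\sqrt k\,R_I. \tag{A.5}
$$

The vectors $e_{J_1},\dots,e_{J_k}$ have the same law. We may therefore define, for almost every $x$ under that law,

$$
\phi(x)=\sum_{l=1}^k\mathbb E[f_{J_l}\mid e_{J_l}=x]\in\mathcal M_b,
$$

$$
U(x)=2(\theta_n-\theta_1)+\sum_{l=1}^k\mathbb E[\bar u_{l+1}-\bar u_{l-1}\mid e_{J_l}=x].
$$

Monotonicity of $f$ and $\theta$ gives

$$
f_{\max J_l}-f_{\min J_l}\preceq\bar f_{l+1}-\bar f_{l-1},\qquad \sum_{l=1}^k(\bar\theta_{l+1}-\bar\theta_{l-1})\preceq2(\theta_n-\theta_1).
$$

Take conditional expectations in the first relation, write $\bar f_l=\bar\theta_l+\bar u_l$, and sum over $l$. This yields $\phi_b(x)-\phi_1(x)\preceq U(x)$. With $\zeta=e_{J_1}$, we also have

$$
\|U(\zeta)\|\le2V+2\sum_{l=0}^{k+1}\|\bar u_l\|\le2V+2\sqrt{3k/b}\,R_I.
$$

Since $\theta$ is deterministic and $e$ is centered, the second part of (A.2) gives

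$$
\sum_{l=1}^k\mathbb E\langle e_{J_l}-Pe_{J_l},u_{J_l}\rangle=\mathbb E\langle\zeta-P\zeta,\phi(\zeta)\rangle\le2sV\sqrt b+2\sqrt{3k}\,sR_I.
$$

Adding (A.5) proves (A.4).

**Step 3: summation.** By (A.4) and the inequality $10s\sqrt kR_I\le R_I^2/18+450s^2k$,

$$
T_I:=2\mathbb E\langle e_I,u_I\rangle-R_I^2/18\le450s^2k+4sV\sqrt{N/k}. \tag{A.6}
$$

At each of the at most four uncovered points, $2\mathbb E\langle e_i,u_i\rangle\le\|u_i\|^2/2+2s^2$. Together with (A.3), this gives

$$
\mathbb EZ_\theta(e)\le8s^2+\sum_{I\in\mathcal W}T_I.
$$

Taking $k=1$ in (A.6) and summing over the dyadic lengths proves the first assertion.

In the stationary case, put $t=(V^2N/s^2)^{1/3}$. If $t\le N$, let $k$ be the least power of two that is at least $\max(1,t)$. Then $k\le N$, and (A.6) gives $T_I\le Cs^2(1+t)$. If $t>N$, the bound $\mathbb E\langle e_I,u_I\rangle\le s\sqrt NR_I$ gives $T_I\le18s^2N\le18s^2t$. Since $s^2t=(s^2V)^{2/3}N^{1/3}$, summing over the dyadic lengths proves the second assertion. ∎

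#### A.1.1 Proof of Proposition 4.1

By (3.2) we may assume $\|U\|>0$. Let $z\sim N(0,\Sigma)$ and define

$$
F(x)=\frac1m\sum_{j=1}^m\mathbb E[v_j\mid\xi_j=x]\in K.
$$

Then $\mathbb EF(z)\preceq\mathbb EU/m$. Also, by (3.2),

$$
\|F(z)\|\le\frac1m\sum_j\|v_j\|\le\frac{\kappa\|U\|}{\sqrt m}.
$$

Apply Lemma A.2 with $a=\|U\|/m$ and $b=\kappa\|U\|/\sqrt m$. This gives

$$
\sum_j\mathbb E\langle\xi_j,v_j\rangle=m\,\mathbb E\langle z,F(z)\rangle\le m\kappa\sigma\sqrt{2ab}=\sqrt2\,\kappa^{3/2}m^{1/4}\sigma\|U\|.\qquad∎
$$

#### A.1.2 Proof of Theorem 4.1

We may assume $\sigma>0$. By (A.1), (B1) and Lemma A.1, it suffices to show that the i.i.d. sequence $g$ has the block property with constant $5\kappa\sigma$.

For powers of two $m\le N$, let $Q_m$ be the projection that averages over each of $m$ equal consecutive blocks of $[N]$. For $x\in H^N$, $f\in\mathcal M_N$ and a power of two $M\le N$, the Haar expansion reads

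$$
\langle x-Q_Mx,f\rangle=\sum_{m=M,2M,\dots,N/2}\ \frac12\sqrt{\frac Nm}\ \sum_{j=1}^m\langle\xi_{m,j},v_{m,j}\rangle. \tag{A.7}
$$

Here $\xi_{m,j}$ is $\sqrt{m/N}$ times the difference between the sums of $x$ over the right and left halves of block $j$. The vector $v_{m,j}$ is the difference between the means of $f$ over these halves. It lies in $K$ and is dominated by the increment of $f$ across the block. Hence $\sum_jv_{m,j}\preceq f_N-f_1$.

Let $M$ be the least power of two with $M\ge\kappa^2$, and take $P_N=Q_{\min(M,N)}$. Then $\|P_Ng_J\|^2\le M\sigma^2\le2\kappa^2\sigma^2$.

If $N\le M$, then $P_N$ is the identity and the second part of (A.2) is trivial. Otherwise take $x=g_J$ in (A.7). Each $\xi_{m,j}$ has law $N(0,\Sigma)$, so Proposition 4.1 gives

$$
\mathbb E\langle g_J-P_Ng_J,f\rangle\le\frac{\kappa^{3/2}\sigma\sqrt N\,\|U\|}{\sqrt2}\cdot\frac{M^{-1/4}}{1-2^{-1/4}}\le5\kappa\sigma\sqrt N\,\|U\|.
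$$

This proves (4.1). Bound (4.2) is the case $\theta=\theta^*$ and $\mathcal I=\{[n]\}$. For the last assertion, partition $[n]$ into the constant pieces of $\theta^*$ and use concavity of the logarithm. ∎

#### A.1.3 Proof of Theorem 5.1

We verify the block property with $P_N=Q_1$, with constant $3\Theta$ in the acute case and $\kappa\Theta\log(en)$ otherwise. Both parts then follow from (A.1) and Lemma A.1. Relabel $J$ as $[N]$.

Let $\mathcal F_j=\sigma(\varepsilon_i:i\le j)$ and

$$
e_{i,l}=\mathbb E[e_i\mid\mathcal F_{i-l}]-\mathbb E[e_i\mid\mathcal F_{i-l-1}]=\mathbb E[e_i-e_i^{(l)}\mid\mathcal F_{i-l}].
$$

Then $\|e_{i,l}\|\le\delta(l)$, and $e_i=\sum_{l\ge0}e_{i,l}$ in $L^2$. For each $l$, the $e_{i,l}$ are martingale differences in $i$. Hence, for real $a_i$,

$$
\Big\|\sum_ia_ie_i\Big\|\le\Theta\Big(\sum_ia_i^2\Big)^{1/2}. \tag{A.8}
$$

In particular, $\|Q_1e_J\|\le\Theta$.

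Suppose first that $K$ is acute. Put $S_j=\sum_{i=1}^je_i$ and $d_j=f_{j+1}-f_j\in K$, and let $\bar f$ be the mean of $f$. Summation by parts gives

$$
\langle e_J-Q_1e_J,f\rangle=\langle S_N,f_N-\bar f\rangle-\sum_{j<N}\langle S_j,d_j\rangle.
$$

Both $f_N-\bar f$ and $\sum_jd_j$ lie between $0$ and $U$, so their norms are at most $|U|$ by (3.1). By (A.8), the first term has expectation at most $\Theta\sqrt N\|U\|$. For the second, apply Lemma A.3 to each martingale $\sum_{i=1}^je_{i,l}$ and sum over $l$. This bounds its expectation by $2\Theta\sqrt N\|U\|$ in absolute value.

For a general cone we use the Rademacher–Menshov argument. Take $M=1$ in (A.7). By (A.8), $\|\xi_{m,j}\|\le\Theta$. By the Cauchy–Schwarz inequality and (3.2), each of the $\log_2N$ levels contributes at most $\frac12\kappa\Theta\sqrt N\|U\|$. Finally, $\frac12\log_2N\le\log(en)$. ∎

#### A.1.4 Proof of Theorem 6.1

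**Step 1: a common construction.** Let $E\subset H$ be a subspace of dimension $D$. Let the errors be i.i.d. centered isotropic Gaussian vectors in $E$ with total variance $\sigma^2$. Suppose that $A$ is a subset of the unit ball of $E$ with $\operatorname{vol}A\ge\eta^D\operatorname{vol}B$. Suppose also that, for some $w\in H$ and $\omega>0$,

$$
-w\preceq x\preceq w\ \text{ for all }x\in A,\qquad |w|\le\omega.
$$

With $t=\{V^2n/(4\omega^2\sigma^2)\}^{1/3}$, we claim that

$$
\mathcal R(V)\ge c\eta^2\sigma^2\min(n,t)/n. \tag{A.9}
$$

Let $X_1,X_2,\dots$ be independent and uniform on $A$. If $n\le2$ or $t<1$, use the prior $\theta_i^*=\sigma n^{-1/2}X_1$ for all $i$. Lemma A.4 gives Bayes risk at least $c\eta^2\sigma^2/n$, which proves (A.9) in this case.

Otherwise put

$$
m=\min(n-2,\lfloor t\rfloor),\qquad b=\lfloor(n-2)/m\rfloor,\qquad r=\sigma\sqrt{m/n}.
$$

Set $\theta_1^*=0$. On the $l$th of the next $m$ blocks of length $b$, set $\theta_i^*=r\{(2l-1)w+X_l\}$. On the remaining indices, set $\theta_i^*=2rmw$. This sequence is increasing, and $|\theta_n^*-\theta_1^*|\le2rm\omega\le V$.

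The posterior law of $X_l$ depends on the data only through the mean of block $l$. Up to a known shift, this mean is $rX_l$ plus isotropic noise in $E$ of total variance $\sigma^2/b\ge r^2$. By Lemma A.4, the Bayes risk is at least $c\eta^2r^2$ at each of $mb\ge n/6$ indices. Since $m\ge\min(n,t)/3$, (A.9) follows.

**Step 2: the minimax bounds in (i) and (ii).** Note that $\sigma^2t/n=\{\sigma^2V/(2\omega n)\}^{2/3}$. For (i), Lemma A.5 supplies $A$ and $w$ with $\eta=1/8$ and $\omega=2$.

For (ii), since $\kappa_0/2<\kappa$, there are $x,y\in K$ with $|x-y|=2$ and $|x+y|\le4/\kappa_0$. Let $E$ be spanned by $v=(x-y)/2$, and take $A=[-1,1]v$ and $w=(x+y)/2$. Then (A.9) applies with $D=1$, $\eta=1$ and $\omega=2/\kappa_0$.

**Step 3: the logarithmic term in (i).** For constant $\theta^*$ we have $\hat\theta-\theta^*=\Pi_{\mathcal M_n}e$. Let $\ell=\lfloor\log_2(n+1)\rfloor$. For $0\le j<\ell$, put

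$$
z_j=-2^{-j/2}\sum_{2^j\le i<2^{j+1}}e_i,\qquad x_j=\Pi_Kz_j,\qquad f_i=-\sum_{j=0}^{\ell-1}2^{-j/2}x_j\mathbf 1\{i<2^{j+1}\}.
$$

Then $f\in\mathcal M_n$. For a self-dual cone, Moreau's theorem gives the orthogonal decomposition $z=\Pi_Kz-\Pi_K(-z)$. By symmetry, $\mathbb E\langle z_j,x_j\rangle=\|x_j\|^2=\sigma^2/2$. Independence then gives $\mathbb E\langle e,f\rangle=\ell\sigma^2/2$, while

$$
\|f\|^2\le2\sum_{j,j'}2^{-|j-j'|/2}\|x_j\|\|x_{j'}\|\le6\ell\sigma^2.
$$

Since $\mathcal M_n$ is a cone, $\langle e,f\rangle\le\langle\Pi_{\mathcal M_n}e,f\rangle$. Hence $\|\Pi_{\mathcal M_n}e\|^2\ge\ell\sigma^2/24$.

**Step 4: proof of (iii).** Put

$$
m=\max\{1,\min(n,\lfloor V\sqrt n/(2\sigma)\rfloor)\},\qquad b=\lfloor n/m\rfloor,\qquad r=\sigma\sqrt{m/n}.
$$

Let the $X_l$ be independent and uniform on $[-1,1]$, and let the $\varepsilon_i$ be independent standard normal. On the $l$th of the first $m$ blocks of length $b$, set

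$$
e_i=\sigma\varepsilon_i\mathbf b_l,\qquad \theta_i^*=2r\sum_{j<l}\mathbf b_j+r(1+X_l)\mathbf b_l.
$$

On any remaining indices, set $e_i=\sigma\varepsilon_i\mathbf b_m$ and $\theta_i^*=2r\sum_{j\le m}\mathbf b_j$.

This sequence is increasing. It is constant if $m=1$, and otherwise $|\theta_n^*-\theta_1^*|\le2r\sqrt m\le V$. Lemma A.4 with $D=1$ gives Bayes risk at least $cr^2$ at each of $mb\ge n/2$ indices. Finally, $r^2\ge c\min\{\sigma V/\sqrt n,\sigma^2\}$. ∎

#### A.1.5 Proof of Corollary 6.1

For the upper bound, let $n=\lceil16/\epsilon^2\rceil$ and replace $f\in\mathcal F$ by its means on $n$ equal cells. By (3.1) and (3.2), the $L^2$ error is at most $2/\sqrt n\le\epsilon/2$. It remains to cover $T=\mathcal M_n\cap B^n$ at radius $\epsilon\sqrt n/2$.

Let $g$ be standard Gaussian in $\mathbb R^{nD}$. For $\theta\in T$ and $r>0$, put

$$
W=\mathbb E\sup\{\langle g,f-\theta\rangle:f\in T,\ |f-\theta|\le r\sqrt n\}.
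$$

Then $2\tau W-r^2n\le\mathbb EZ_\theta(\tau g)$ for every $\tau>0$. Choose $\tau^2D=r^3n$. Lemma A.1, with $s=5\tau\sqrt D$ and $V\le2$, gives

$$
\frac{W^2}{r^2n}\le CD\{r^{-1}+r\log^2(en)\}.
$$

Sudakov's inequality states that a set of Gaussian width $W$ has a $\rho$-net of cardinality at most $\exp(CW^2/\rho^2)$ (Ledoux and Talagrand, 1991, Chapter 3). Start with one ball of radius $2\sqrt n$, and halve the radius repeatedly, keeping the centers in $T$. Summing over $r=2,1,\frac12,\dots$ with $r>\epsilon/2$ gives

$$
\log N(\epsilon,\mathcal F)\le CD\{\epsilon^{-1}+\log^2(en)\}\le CD/\epsilon.
$$

For the lower bound, take $A$ and $w$ from Lemma A.5 and put $m=\lfloor1/(180\epsilon)\rfloor$. For $x\in A^m$, let $f_x$ equal $\{(l-1)w+x_l\}/(2m)$ on the $l$th of $m$ equal cells. Then $f_x\in\mathcal F$.

The set of $x$ for which $f_x$ lies in a given $\epsilon$-ball is contained in a ball of radius $4\epsilon m^{3/2}$ in $\mathbb R^{mD}$. That ball has volume at most $(4\epsilon m\sqrt{2\pi e/D})^{mD}$. On the other hand, $B$ contains a cube of side $2/\sqrt D$, so $\operatorname{vol}(A^m)\ge(4\sqrt D)^{-mD}$. The ratio of these volumes is at least $e^{mD}$. ∎

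### A.2 Lemmas for ordered random vectors

The first lemma is a cone-valued counterpart of the level-one inequality for nonnegative functions (Talagrand, 1996).

**Lemma A.2.** *Suppose (A1) holds, and let $z\sim N(0,\Sigma)$ with $\operatorname{tr}\Sigma=\sigma^2$. Let $F:H\to K$ be measurable, with $\|F(z)\|\le b$ and $\mathbb EF(z)\preceq\mu$, where $|\mu|\le a$ and $0<a\le b$. Then*

$$
\mathbb E\langle z,F(z)\rangle\le\kappa\sigma\sqrt{2ab}.
$$

*Proof.* Let $F(z)=\sum_{q\ge0}F_q$ be the orthogonal Wiener chaos expansion, taken coordinatewise. Let $z'$ be an independent copy of $z$. Mehler's formula (Janson, 1997, Chapter 4) states that, for $-1\le\rho\le1$,

$$
T_\rho:=\mathbb E\big[F(\rho z+\sqrt{1-\rho^2}\,z')\mid z\big]=\sum_{q\ge0}\rho^qF_q.
$$

Every $T_\rho$ is $K$-valued. Take $\rho=\sqrt{a/b}$ and put

$$
O=\sum_{q\text{ odd}}\rho^qF_q,\qquad S=\mu+\sum_{q\ge2\text{ even}}\rho^qF_q.
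$$

Then $S\pm O=(\mu-F_0)+T_{\pm\rho}\in K$, so $|O|\le\kappa|S|$ by (3.1). By orthogonality,

$$
\rho^2\|F_1\|^2\le\|O\|^2\le\kappa^2(a^2+\rho^4b^2)=2\kappa^2a^2.
$$

Thus $\|F_1\|\le\kappa\sqrt{2ab}$. Since $z$ belongs to the first chaos, $\mathbb E\langle z,F(z)\rangle=\mathbb E\langle z,F_1\rangle\le\sigma\|F_1\|$. ∎

The next proof is the classical $L^2$ argument for the dual Doob inequality, which Junge (2002) used for positive operators. It needs only acuteness.

**Lemma A.3.** *Let $K$ be acute, and let $(M_j)_{j\le N}$ be a square-integrable $H$-valued martingale. Let $d_1,\dots,d_N$ be square-integrable $K$-valued vectors, not necessarily adapted. Then*

$$
\Big|\sum_j\mathbb E\langle M_j,d_j\rangle\Big|\le2\|M_N\|\,\Big\|\sum_jd_j\Big\|.
$$

*Proof.* Let $a_j\in K$ be the conditional expectation of $d_j$ given the $j$th $\sigma$-field of the filtration, and put $a=\sum_ja_j$. Then $\sum_j\mathbb E\langle M_j,d_j\rangle=\mathbb E\langle M_N,a\rangle$. By acuteness,

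$$
\|a\|^2\le2\sum_{i\le j}\mathbb E\langle a_i,a_j\rangle=2\sum_{i\le j}\mathbb E\langle a_i,d_j\rangle\le2\,\mathbb E\Big\langle a,\sum_jd_j\Big\rangle.
$$

Hence $\|a\|\le2\|\sum_jd_j\|$, and the claim follows. ∎

### A.3 Lemmas for the lower bounds

**Lemma A.4.** *Let $X$ be uniform on $A\subset B\subset\mathbb R^D$, with $\operatorname{vol}A\ge\eta^D\operatorname{vol}B$. Let $Y=rX+\tau G$, where $G$ is an independent standard Gaussian vector and $0<r^2\le D\tau^2$. Then every estimator of $rX$ based on $Y$ has mean squared error at least $\eta^2r^2/(\pi e)$.*

*Proof.* Let $\Delta$ be the mean squared error, and let $h$ denote differential entropy. Gaussian laws maximize entropy for a given second moment. Therefore $I(X;Y)\le\frac D2\log2$ and

$$
\frac D2\log\frac{2\pi e\Delta}{D}\ge h(rX\mid Y)\ge\log\operatorname{vol}(rA)-\frac D2\log2.
$$

Now use $(\operatorname{vol}B)^{2/D}\ge4/D$. ∎

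**Lemma A.5.** *If $K\subset\mathbb R^D$ is self-dual, there are a set $A\subset B$ and a vector $w$ such that $\operatorname{vol}A\ge8^{-D}\operatorname{vol}B$, $|w|\le2$, and $0\preceq x\preceq w$ for all $x\in A$.*

*Proof.* Let $A_0=K\cap B$. Moreau's decomposition gives $B\subset A_0-A_0$. The inequality of Rogers and Shephard (1957) states that $\operatorname{vol}(A_0-A_0)\le\binom{2D}{D}\operatorname{vol}A_0$ for any convex body $A_0$. Hence $\operatorname{vol}A_0\ge4^{-D}\operatorname{vol}B$.

The function $w\mapsto\operatorname{vol}\{A_0\cap(w-A_0)\}$ is supported on $2A_0$ and has integral $(\operatorname{vol}A_0)^2$. It is therefore at least $2^{-D}\operatorname{vol}A_0$ at some $w\in2A_0$. Take $A=A_0\cap(w-A_0)$. ∎
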